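\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Noncommutative Fluid Dynamics to All Orders:\\ Euler Algebra, Critical Shear\\ and a Cosmological Bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the perfect fluid whose particles live in a noncommutative (NC) phase space, without expanding in the NC parameter $\theta$. For an arbitrary position and momentum dependent particle bracket we derive a closed algebra for the density and velocity, and show that it obeys the Jacobi identity if and only if the particle bracket does. The resulting equations of motion are fully nonlinear. We prove that their Cauchy problem is locally well posed when an explicit acoustic form is positive. For constant $\theta$ the condition is a sharp bound on the velocity gradient, and arbitrarily small disturbances can cross it in finite time.

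In the second part we solve the homogeneous, isotropically expanding Newtonian cosmology of the fluid with vanishing NC vorticity. The Friedmann equation is obtained in closed form, with its first correction at order $\theta^2$. The Hubble rate is bounded by $1/|\theta|$, and in the flat model the big bang is replaced by a bounce at density $1/(\pi G\theta^2)$.
\end{abstract}

\section{Introduction}

A fluid can be described by following its particles or by recording its density and velocity at fixed points. The map between the two descriptions turns the particle brackets into the Poisson algebra of the Euler fields \cite{jac}. It therefore also says what becomes of hydrodynamics when the particle coordinates cease to commute, as they do in models of quantum space and for band electrons with Berry curvature. An early example is the exotic plasma of \cite{dhh}.

Das and Ghosh \cite{dg} carried out this programme for a constant NC parameter $\theta^{ij}$. Their velocity bracket contained a higher moment, and they closed it by restricting to irrotational flow at low velocity and high density. Their erratum concludes that the Friedmann equation is unchanged at first order in $\theta$ and leaves the higher orders open.

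Mitra, Banerjee and Ghosh \cite{mbg} then found the closed algebra and the equations of motion for constant particle brackets, with vorticity, and wrote out checks of two of the Jacobi identities. Mitra and Ghosh \cite{mg} added a magnetic field and a constant Berry curvature. They constructed Casimirs to first order and noted that momentum dependent curvature, as in a Weyl semimetal, was a difficulty for their method. An acoustic metric for that fluid was derived in \cite{kerr}, after discarding products of the curvature with the perturbations.

The cosmological studies \cite{mbg,ma,dg2} work to first order in the deformation. A correction to the homogeneous background arises in \cite{mbg,acc} from a separate deformation of the position--velocity bracket. Related Newtonian models appear in \cite{rom,hari}, the latter with a first order argument for a bounce in $\kappa$-deformed space. We know of no existence theorem for the NC fluid equations, and of no Friedmann equation for them that is exact in $\theta$.

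The present paper makes three advances.
\begin{enumerate}
\item We give the Euler algebra for \emph{every} particle bracket, with a complete proof of the Jacobi identity and of its converse.
\item We prove local existence and uniqueness for rotational flows, and locate the velocity gradient at which the theory becomes ill posed. This threshold comes from exactly the kind of term that is discarded in \cite{kerr}.
\item We sum all orders of the NC Friedmann equation and integrate the flat model explicitly.
\end{enumerate}

The first step rests on a known idea: a fluid is a single sheet in the particle phase space. This underlies the momentum maps of \cite{mw,gbv} and the cold closures of kinetic theory \cite{tassi,burby}. The second step uses two general theorems on first order systems, which are stated where needed. The third uses the Heckmann--Sch\"ucking formulation of Newtonian cosmology \cite{hs}.

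Section 2 recalls the Lagrange--Euler map. The NC algebra is derived in Section 3 and its conservation laws in Section 4. Section 5 treats sound waves and the Cauchy problem, Section 6 treats cosmology, and Section 7 collects the conclusions and open questions.

\section{Canonical fluid and the Lagrange--Euler map}

Space is the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, or $\mathbb R^d$ with smearing functions of compact support, and $d\ge2$. The particle labelled by $q$ has position $X^i(q)$ and momentum per unit mass $V_i(q)$. We write $Z=(X,V)$, and $z=(x,p)$ for a point of the one-particle phase space. The momenta range over an open set $O\subset\mathbb R^d$.

As always for a fluid, $q\mapsto X(q)$ is a diffeomorphism. The Euler fields are defined by
\begin{equation}
\rho(x)=\rho_0\int dq\,\delta(X(q)-x),\qquad v(X(q))=V(q).
\end{equation}
Only one particle sits at each point, so every moment is determined:
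\begin{equation}\label{moment}
\rho_0\int dq\,f(Z(q))\,\delta(X(q)-x)=\rho(x)f(x,v(x)).
\end{equation}
We abbreviate $\la f\ra=\int dx\,\rho\,f(x,v(x))$.

A displacement $\delta X=\zeta(X)$, $\delta V=\eta(X)$ changes the fields by
\begin{equation}\label{var}
\delta\rho=-\pa_k(\rho\zeta^k),\qquad \delta v_i=\eta_i-\zeta^k\pa_kv_i .
\end{equation}
Let $F[\rho,v]$ be a local functional with variational derivatives $F_\rho$ and $F_{v_i}$. At a given state we attach to it the phase space function
\begin{equation}\label{hat}
\hat F(x,p)=F_\rho(x)+\frac{F_{v_i}(x)}{\rho(x)}\,\chi_i,\qquad \chi_i=p_i-v_i(x).
\end{equation}
On the sheet $p=v(x)$ its derivatives are
\[
\frac{\pa\hat F}{\pa x^k}=\pa_kF_\rho-\frac{F_{v_i}}{\rho}\pa_kv_i,\qquad
\frac{\pa\hat F}{\pa p_i}=\frac{F_{v_i}}{\rho}.
\]
Inserting (\ref{var}) in $\delta F$ and integrating once by parts gives
\begin{equation}\label{chain}
\delta F=\Big\la\zeta^k\frac{\pa\hat F}{\pa x^k}+\eta_i\frac{\pa\hat F}{\pa p_i}\Big\ra ,
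\qquad\text{that is,}\qquad
\frac{\delta F}{\delta Z^A(q)}=\rho_0\,\pa_A\hat F(Z(q)).
\end{equation}
No bracket has been used so far. With canonical particle brackets, (\ref{chain}) yields the usual fluid algebra \cite{jac}.

\section{Noncommutative fluid brackets for a general phase space}

Let $[f_1,f_2]=\pi^{AB}(z)\pa_Af_1\pa_Bf_2$ be any smooth antisymmetric bracket, with components
\begin{equation}
[x^i,x^j]=\theta^{ij}(x,p),\qquad [p_i,x^j]=\sigma_{ij}(x,p),\qquad [p_i,p_j]=\beta_{ij}(x,p).
\end{equation}
The Lagrangian variables obey $\{Z^A(q),Z^B(q')\}=\rho_0^{-1}\pi^{AB}(Z(q))\,\delta(q-q')$. We use the sign conventions of \cite{dg}, in which $\dot F=\{\mathcal H,F\}$. Their model has constant $\theta^{ij}$, $\sigma_{ij}=\delta_{ij}$ and $\beta_{ij}=0$. We call it the \emph{constant $\theta$ model}. In this normalization $\theta$ has the dimension of time.

Equations (\ref{moment}) and (\ref{chain}) give
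\begin{equation}\label{master}
\{F,G\}=\big\la[\hat F,\hat G]\big\ra .
\end{equation}
Since $\chi_i$ vanishes on the sheet, only $\theta^{ij}$ and the following two matrices enter:
\begin{align}
M_{ik}&=[\chi_i,x^k]=\sigma_{ik}-\pa_jv_i\,\theta^{jk},\label{M}\\
W_{ij}&=[\chi_i,\chi_j]=\beta_{ij}-\sigma_{ik}\pa_kv_j+\sigma_{jk}\pa_kv_i+\theta^{kl}\pa_kv_i\,\pa_lv_j .\label{W}
\end{align}
From now on $\theta,\sigma,\beta$ are evaluated at $p=v(x)$. Removing the smearing functions from (\ref{master}), we obtain
\begin{equation}\label{alg}
\begin{aligned}
\{\rho(x),\rho(x')\}&=-\pa_k(\rho\,\theta^{kl})\,\pa_l\delta(x-x'),\\
\{v_i(x),\rho(x')\}&=M_{ik}\,\pa_k\delta(x-x'),\\
\{v_i(x),v_j(x')\}&=\rho^{-1}W_{ij}\,\delta(x-x').
\end{aligned}
\end{equation}
The coefficients are taken at $x$, and the derivatives are total derivatives with respect to $x$.

\medskip\noindent
{\bf Jacobi identity}: Write $J(F,G,K)=\{\{F,G\},K\}+\text{cyclic}$, and let $j(f_1,f_2,f_3)$ be the same expression for the particle bracket.

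First consider $F=\la f\ra$. Then $\hat F=f(x,v)+\chi_i\,\pa_{p_i}f(x,v)$, which has the same first derivatives as $f$ on the sheet. Hence
\begin{equation}\label{hom}
\{\la f_1\ra,\la f_2\ra\}=\la[f_1,f_2]\ra,\qquad
J(\la f_1\ra,\la f_2\ra,\la f_3\ra)=\la j(f_1,f_2,f_3)\ra .
\end{equation}

For general functionals, the terms of $J$ that contain second variations cancel in pairs, because second variations are symmetric and the bracket is antisymmetric \cite{mor}. The value of $J(F,G,K)$ at a state therefore depends only on the first variations of $F,G,K$ at that state.

Now freeze the function $\hat F$ at this state. By (\ref{hat}), the functional $\la\hat F\ra$ has there the same first variation as $F$. We may thus replace $F,G,K$ by $\la\hat F\ra,\la\hat G\ra,\la\hat K\ra$, and (\ref{hom}) gives
\begin{equation}
J(F,G,K)=\big\la j(\hat F,\hat G,\hat K)\big\ra .
\end{equation}
So $j=0$ implies $J=0$. Conversely, if $J=0$ then $\la j(f_1,f_2,f_3)\ra=0$ for every positive $\rho$ and every constant $v\in O$, which forces $j=0$. We have proved the following.

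\medskip\noindent
{\bf Result 1.} {\it For any particle bracket the Euler fields close on the algebra (\ref{alg}), with no restriction on vorticity, velocity or the size of the deformation. This algebra satisfies the Jacobi identity if and only if the particle bracket does.}

\medskip
For constant $\theta$ and $\sigma$, (\ref{alg}) is the algebra of \cite{mbg}. The unclosed velocity bracket of \cite{dg} also reduces to it once the second moment is evaluated by (\ref{moment}). The additional terms with undifferentiated velocities in the velocity bracket of \cite{mg} do not occur.

Result 1 also covers the Snyder and generalized uncertainty algebras mentioned in \cite{dg}, and momentum dependent Berry curvature. In the last case $\theta^{ij}=\epsilon^{ijk}\mathcal B_k(p)$, $\sigma_{ij}=\delta_{ij}$ and $\beta_{ij}=0$, and the Jacobi identity reduces to $\pa\mathcal B_k/\pa p_k=0$. The Weyl case $\mathcal B=\pm p/(2|p|^3)$ thus defines a consistent fluid on the fields $v$ that avoid the node.

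\section{Equations of motion, conservation laws and symmetries}

From here on the particle bracket satisfies the Jacobi identity. We take
\begin{equation}
\mathcal H=\la\varepsilon\ra+\int dx\,U(\rho),\qquad h=U'(\rho),\qquad c^2=\rho U''(\rho),
\end{equation}
where $\varepsilon(x,p)$ is a smooth one-particle energy. The pressure is $P=\rho U'-U$. On the sheet, $\hat{\mathcal H}$ has the same first derivatives as $e=\varepsilon(x,p)+h(x)$. Comparing (\ref{master}) with (\ref{chain}), we see that the time evolution is the displacement (\ref{var}) with $\zeta^j=[e,x^j]$ and $\eta_i=[e,p_i]$. Thus
\begin{equation}\label{eom}
\pa_t\rho+\pa_j(\rho u^j)=0,\qquad \pa_tv_i+u^j\pa_jv_i=b_i,
\end{equation}
with
\begin{equation}\label{ub}
u^j=\varepsilon_{p_i}\sigma_{ij}+(\varepsilon_{x^k}+\pa_kh)\,\theta^{kj},\qquad
b_i=\varepsilon_{p_j}\beta_{ji}-\sigma_{ik}(\varepsilon_{x^k}+\pa_kh).
\end{equation}
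The particles move with $u$, which differs from $v$. In the constant $\theta$ model we take $\varepsilon=p^2/2+\Phi$, so that
\begin{equation}\label{const}
u=v-\theta\nabla(h+\Phi),\qquad b=-\nabla(h+\Phi),
\end{equation}
where $(\theta w)^j=\theta^{jk}w_k$. For $\Phi=0$ these are the equations of \cite{mbg} with undeformed $\sigma$.

\medskip\noindent
{\bf Vorticity and circulation}: By the Jacobi identity, $\mathcal D=\pa_t+[e,\cdot\,]$ is a derivation of the particle bracket. The second equation in (\ref{eom}) says that $\mathcal D\chi_i$ vanishes on the sheet. Near the sheet we can therefore write $\mathcal D\chi_i=\Gamma_{ij}\chi_j$ with a smooth matrix $\Gamma$. Applying $\mathcal D$ to $[\chi_i,\chi_j]$ and restricting to the sheet gives
\begin{equation}\label{Wt}
(\pa_t+u\cdot\nabla)W=\Gamma W+W\Gamma^T .
\end{equation}
Hence the condition $W=0$ is preserved in time. It is the NC meaning of irrotational flow, and we call $W$ the NC vorticity. On such flows the truncated algebra of \cite{dg}, with the sign of its erratum, is exact.

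Suppose that the particle bracket comes from a symplectic form $d\lambda$, and let $\tilde v$ be the restriction of the one-form $\lambda$ to the sheet. For \emph{any} Hamiltonian the sheet is moved by a Hamiltonian vector field, along which the Lie derivative of $\lambda$ is exact. So $(\pa_t+L_u)\tilde v$ is exact. The circulation of $\tilde v$ round a material loop is conserved, and for $d=3$ the helicity $\int\tilde v\wedge d\tilde v$ is an exact Casimir. In the constant $\theta$ model $Q=x-\frac12\theta p$ and $p$ are canonical, so that $\lambda=p\cdot dQ$ and
\begin{equation}
\tilde v_i=v_i-\tfrac12\theta^{kl}v_k\pa_iv_l .
\end{equation}

\medskip\noindent
{\bf Space-time symmetries}: Take the constant $\theta$ model with $\Phi=0$. Since $\nabla\cdot(\rho\,\theta\nabla h)=\nabla\cdot(\theta\nabla P)=0$, equations (\ref{eom}) give
\begin{align}
\pa_t(\rho v_i)+\pa_j(\rho v_iu^j+P\delta_{ij})&=0,\\
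\pa_t(\tfrac12\rho v^2+U)+\pa_j(\tfrac12\rho v^2u^j+\rho hv_j)&=0 .
\end{align}
Momentum conservation, which was approximate in \cite{dg}, is therefore exact.

Along a particle path, $\frac{d}{dt}(X-\theta V)=V$. If $R$ is an antisymmetric matrix commuting with $\theta$, then $R\theta$ is symmetric and $\frac{d}{dt}(V\cdot RQ)=-\nabla h\cdot RX$. For localized flows on $\mathbb R^d$ it follows that the boosts $B=\la tp-x+\theta p\ra$ and the angular momenta $\la p\cdot RQ\ra$ are conserved. By (\ref{hom}), $\{B^i,B^j\}=-\theta^{ij}\int\rho\,dx$. This is the exotic Galilei algebra known from particle mechanics \cite{dh}.

\section{Sound waves and the Cauchy problem}

Assume $U''>0$ and use $y=(h,v)$ as the unknown. Regard $u^j$ in (\ref{ub}) as a function of $(x,v,\nabla h)$ and put $N^{jl}=\pa u^j/\pa v_l$. In $\nabla\cdot u$ the second derivatives of $h$ occur only through $\theta^{kj}\pa_j\pa_kh=0$. Hence (\ref{eom}) is a first order system,
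\begin{equation}\label{sys}
\pa_ty+\mathcal N(x,y,\nabla y)=0,\qquad
\mathcal N=\begin{pmatrix}u\cdot\nabla h+c^2\big(u^j_{x^j}+N^{jl}\pa_jv_l\big)\\ u^j\pa_jv_i-b_i\end{pmatrix},
\end{equation}
where $u^j_{x^j}$ is the derivative with respect to the explicit $x$. The system contains products of gradients, so it is fully nonlinear and the usual theory of the compressible Euler equations does not apply to it. (A related difficulty for incompressible fluids with odd viscosity is treated in \cite{fan}.)

\medskip\noindent
{\bf Characteristic speeds}: Differentiating $\mathcal N$ with respect to $\nabla y$ gives the principal symbol
\begin{equation}\label{symbol}
\mathsf A(\xi)=\begin{pmatrix}\alpha\cdot\xi&c^2n^T\\ m&(u\cdot\xi)I\end{pmatrix},\qquad
n_l=\xi_jN^{jl},\qquad m_i=M_{ik}\xi_k .
\end{equation}
Here $\alpha^k=u^k|_{\nabla h=0}+c^2\pa_j\theta^{kj}$, with a total derivative in the last term. The matrix $M$ is the one in the bracket (\ref{alg}). Define the \emph{acoustic form}
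\begin{equation}\label{g}
g(\xi)=n\cdot m=\xi\cdot NM\xi .
\end{equation}
The characteristic polynomial of $\mathsf A$ is
\[
(\mu-u\cdot\xi)^{d-1}\big[(\mu-\alpha\cdot\xi)(\mu-u\cdot\xi)-c^2g(\xi)\big].
\]
The two acoustic roots are therefore
\begin{equation}\label{roots}
\mu_\pm=\tfrac12(\alpha+u)\cdot\xi\pm\tfrac12\sqrt{\Delta(\xi)},\qquad
\Delta(\xi)=\big((\alpha-u)\cdot\xi\big)^2+4c^2g(\xi).
\end{equation}

Suppose that $g$ is positive definite, and set
\begin{equation}\label{S}
\mathsf S=\begin{pmatrix}1&0\\0&c^2\Sigma\end{pmatrix},\qquad
\Sigma=\frac{nn^T}{n\cdot m}+I-\frac{mm^T}{|m|^2}.
\end{equation}
Since $\Sigma m=n$, the product $\mathsf S\mathsf A$ is symmetric. The form $w\cdot\Sigma w$ is a sum of two nonnegative terms. It vanishes only if $w$ is parallel to $m$ and orthogonal to $n$, which forces $w=0$. So $\mathsf S$ is positive definite, smooth for $\xi\neq0$ and homogeneous of degree zero in $\xi$. We call a matrix with these properties a \emph{symmetrizer}.

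\medskip\noindent
{\bf Existence and uniqueness}: We use the following standard theorem (\cite{met}, Chapter 7; \cite{tay}, Chapter 5).

\begin{quote}
(E) Let $\pa_tw+A^j(x,w)\pa_jw=B(x,w)$ be a smooth system on $\mathbb T^d$ with a smooth symmetrizer $\mathsf S(x,w,\xi)$ on an open set of $(x,w)$. For data in $H^r$, $r>1+d/2$, with graph in that set, there is a unique solution in $C([0,T];H^r)$ for some $T>0$. For a linear homogeneous system whose principal coefficients and symmetrizer are Lipschitz in $(t,x)$ and whose zero order coefficients are bounded, solutions obey $\|w(t)\|_{L^2}\le C\|w(0)\|_{L^2}$ on $[0,T]$.
\end{quote}

Let $\pi^{AB}$ and $\varepsilon$ be periodic in $x$. Let $y(0)\in H^s$ with $s>2+d/2$, and suppose $g>0$ everywhere at $t=0$. Introduce independent unknowns $y_k$ in place of $\pa_ky$, and put
\[
Y=(x,y,y_1,\dots,y_d),\qquad E_k=({\bf e}_k,y_k,\pa_1y_k,\dots,\pa_dy_k),
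\]
where ${\bf e}_k$ is the $k$-th unit vector. Consider
\begin{equation}\label{prol}
\pa_ty+\mathcal N(Y)=0,\qquad \pa_ty_k+D\mathcal N(Y)E_k=0,\qquad y_k(0)=\pa_ky(0).
\end{equation}
This system is quasilinear. Its symbol is $0\oplus\mathsf A\oplus\dots\oplus\mathsf A$, with symmetrizer $I\oplus\mathsf S\oplus\dots\oplus\mathsf S$. By (E) it has a unique solution in $C([0,T];H^{s-1})$.

We must check that $y_k=\pa_ky$ for $t>0$. Put $r_k=y_k-\pa_ky$ and $r_{jk}=\pa_jy_k-\pa_ky_j$. Then
\[
R_k:=E_k-\pa_kY=(0,r_k,r_{1k},\dots,r_{dk}),
\]
\[
\pa_lE_k-\pa_kE_l=(0,r_{lk},\pa_1r_{lk},\dots,\pa_dr_{lk}).
\]
Differentiating (\ref{prol}) and using the symmetry of $D^2\mathcal N$, we find
\begin{align}
\pa_tr_k&=-D\mathcal N\,R_k,\\
\pa_tr_{lk}+\mathcal N_{y_j}\pa_jr_{lk}&=-\mathcal N_y\,r_{lk}-D^2\mathcal N(\pa_lY,R_k)+D^2\mathcal N(\pa_kY,R_l).
\end{align}
This is a linear homogeneous system for $(r_k,r_{lk})$, and its symbol again consists of blocks $0$ and $\mathsf A$. Because $s-1>1+d/2$, the function $Y$ is Lipschitz in $(t,x)$, so the coefficients meet the hypotheses of (E). The unknowns lie in $C([0,T];H^{s-2})\subset C([0,T];H^1)$ and vanish initially. The $L^2$ estimate shows that they vanish identically. Thus $y$ solves (\ref{sys}) and belongs to $C([0,T];H^s)$.

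Conversely, any $H^s$ solution of (\ref{sys}) gives a solution of (\ref{prol}), so it is unique. The $L^2$ estimate for the difference of two solutions of (\ref{prol}) gives Lipschitz dependence on the data in the $H^1$ norm, for solutions that are bounded in $H^s$ and stay in a compact part of the region $g>0$.

\medskip\noindent
{\bf Loss of hyperbolicity}: In the other direction we use a theorem of M\'etivier \cite{met2}, in the form proved by Ndoumajoud and Texier (\cite{nt}, Theorem 1 and the construction of its datum).

\begin{quote}
(N) Suppose the symbol of a smooth system $\pa_ty+\mathcal N(x,y,\nabla y)=0$ has a nonreal eigenvalue at $(x^0,y^0,\nabla y^0,\xi^0)$. Let $s>1+d/2$ and $s\le s'<2s-1-d/2$. Then there are data in $H^{s'}$, with value and gradient at $x^0$ arbitrarily close to $(y^0,\nabla y^0)$, for which there is no solution in $C([0,T];H^s(\mathcal U))$ for any $T>0$ and any ball $\mathcal U$ centred at $x^0$.
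\end{quote}

By (\ref{roots}), this applies whenever $\Delta(\xi)<0$ for some $\xi$.

In the constant $\theta$ model $N=I$ and $\alpha-u=\theta\nabla h$, so that
\begin{equation}\label{gc}
g(\xi)=|\xi|^2-\xi_i\,\pa_jv_i\,\theta^{jk}\xi_k,\qquad
\Delta(\xi)=(\xi\cdot\theta\nabla h)^2+4c^2g(\xi).
\end{equation}
Here $g$ depends on the velocity gradient alone, and $\Delta=4c^2g$ wherever $\nabla\rho=0$. For $d=2$ and $\theta^{12}=\theta$, the eigenvalues of $g$ are $1-\frac12\theta\omega\pm\frac12|\theta|\gamma$, where
\[
\omega=\pa_1v_2-\pa_2v_1,\qquad
\gamma=\sqrt{(\pa_1v_1-\pa_2v_2)^2+(\pa_1v_2+\pa_2v_1)^2}
\]
are the ordinary vorticity and the shear rate. We have established the following.

\medskip\noindent
{\bf Result 2.} {\it Let $U''>0$.

(a) For any Poisson particle bracket and energy $\varepsilon$ periodic in $x$, the NC fluid has a unique local solution in $C([0,T];H^s(\mathbb T^d))$, $s>2+d/2$, for all $H^s$ data with $\rho>0$ and $g$ positive definite.

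(b) Near any point at which $\Delta$ takes a negative value, the Cauchy problem is ill posed in the sense of (N).

(c) In the constant $\theta$ model this is sharp as a condition on the velocity. If $g>0$ everywhere, (a) holds for every density. If $g$ takes a negative value somewhere, (b) holds already for uniform density. In two dimensions $g>0$ means}
\begin{equation}\label{crit}
\theta\omega+|\theta|\gamma<2 .
\end{equation}

Part (c) leaves open the borderline case, and the case in which a density gradient keeps $\Delta\ge0$ although $g$ is indefinite. In the latter case no symmetrizer exists. Indeed, the null cone of $g$ then spans $\mathbb R^d$, so it contains a vector $\xi$ with $M\xi\ne0$. For this $\xi$ the eigenvalue $u\cdot\xi$ has multiplicity at least $d$. But $\mathsf A-u\cdot\xi$ has rank two, so there are only $d-1$ eigenvectors.

\medskip\noindent
{\bf The threshold is reached dynamically}: Small data do not guarantee that (\ref{crit}) persists. Take $d=2$, $\theta\neq0$, $\Phi=0$ and $U=\rho^3/6$. Consider flows with $v_2=0$ that depend only on $t$ and $x=x^1$. All $\theta$ terms drop out of (\ref{eom}), and $v_1\pm\rho$ obey the inviscid Burgers equation. The data $\rho=1$, $v_1=-\epsilon\sin x$ give
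\[
v_1\pm\rho=\pm1+\psi(t,x\mp t),\qquad \psi_t+\psi\psi_x=0,\qquad \psi(0,x)=-\epsilon\sin x .
\]
For $\epsilon<1$ this solution is smooth, with $\rho>0$, as long as $t<1/\epsilon$. Moreover $\psi_x(t,0)=-\epsilon/(1-\epsilon t)$.

Choose $1/\epsilon=\pi\ell+|\theta|/4$ with $\ell$ a positive integer. At $t=x=\pi\ell$ both arguments $x\mp t$ are multiples of $2\pi$. There $\nabla\rho=0$, $\omega=0$ and $|\theta|\gamma=4$, so $\Delta$ takes negative values. Letting $\ell\to\infty$, we conclude that {\it for every $\theta\ne0$ there are data arbitrarily close to rest, in every Sobolev norm, whose solution enters the ill posed region while it is still smooth.}

\section{Cosmological implications}

We take the constant $\theta$ model in three dimensions and choose axes so that $\theta^{12}=-\theta^{21}=\theta>0$ are the only nonzero components. As in \cite{dg}, gravity is Newtonian and undeformed:
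\begin{equation}\label{poisson}
\nabla^2\Phi=4\pi G\rho-\Lambda .
\end{equation}
A homogeneous model has $\rho=\rho(t)>0$, a velocity linear in $x$ and a potential quadratic in $x$. The pressure then exerts no force. Imposing the rotation symmetry that $\theta$ leaves intact, we write
\begin{equation}
\begin{gathered}
v_1+iv_2=w\,(x^1+ix^2),\qquad w=H+i\Omega,\qquad v_3=H_3x^3,\\
\Phi=\tfrac12\kappa\big((x^1)^2+(x^2)^2\big)+\tfrac12\kappa_3(x^3)^2 .
\end{gathered}
\end{equation}
By (\ref{const}), $u^1+iu^2=(w+i\theta\kappa)(x^1+ix^2)$ and $u^3=H_3x^3$. So $H$ and $H_3$ are the actual expansion rates across and along the axis. Equations (\ref{eom}) become, without approximation,
\begin{equation}\label{ode}
\dot w=-w^2-\kappa(1+i\theta w),\qquad \dot H_3=-H_3^2-\kappa_3,\qquad \dot\rho=-(2H+H_3)\rho .
\end{equation}

Equation (\ref{poisson}) fixes only $2\kappa+\kappa_3$. The tidal part $\kappa-\kappa_3$ is free in Newtonian cosmology and must be specified by a further condition \cite{hs}. We impose the two properties that characterize the ordinary Friedmann models: the flow is irrotational and the expansion is isotropic.

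\medskip\noindent
{\bf A limiting Hubble rate}: The ordinary condition $\Omega=0$ is not preserved, because the imaginary part of (\ref{ode}) reads $\dot\Omega=-2H\Omega-\theta\kappa H$. The preserved condition is $W=0$, by (\ref{Wt}). Here the only independent nonzero component is $W_{12}=\theta|w|^2-2\Omega$, so $W=0$ means $|1+i\theta w|=1$. Writing $1+i\theta w=e^{i\phi}$ and $C=\cos\phi$, we have
\begin{equation}\label{circle}
\theta H=\sin\phi,\qquad \theta\Omega=1-C .
\end{equation}
Thus $|H|\le1/\theta$, whatever the potential. Since $\theta^2w^2=2(1-C)e^{i\phi}$, the complex equation for $w$ reduces to the real equation
\begin{equation}\label{kap}
\theta^2\kappa=-\theta\dot\phi-2(1-C).
\end{equation}

\medskip\noindent
{\bf The exact Friedmann equation}: Now set $H_3=H=\dot a/a$, so that $\rho\propto a^{-3}$. The second equation in (\ref{ode}) gives
\begin{equation}\label{kap3}
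\theta^2\kappa_3=-\theta C\dot\phi-(1-C^2).
\end{equation}
Inserting (\ref{kap}) and (\ref{kap3}) in (\ref{poisson}), we are left with
\begin{equation}\label{dyn}
\frac{\dot a}{a}=\frac{\sin\phi}{\theta},\qquad
(2+C)\,\theta\dot\phi=-\mathcal F-\theta^2(4\pi G\rho-\Lambda),
\end{equation}
where
\[
\mathcal F=(1-C)(5+C)=9-(2+C)^2 .
\]
Conversely, every solution of (\ref{dyn}) gives an exact solution of the field equations through (\ref{circle})--(\ref{kap3}).

The first equation in (\ref{dyn}) bounds $|\ln a|$ on every finite time interval. Since $2+C\ge1$, the second then bounds $\dot\phi$. Hence all solutions exist for $-\infty<t<\infty$.

Using $d\mathcal F/d\phi=2(2+C)\sin\phi$, we compute
\[
\frac{d}{dt}(a^2\mathcal F)=2Ha^2\big[\mathcal F+(2+C)\theta\dot\phi\big]
=-2\theta^2Ha^2(4\pi G\rho-\Lambda).
\]
The right side equals $\theta^2\frac{d}{dt}\big[a^2(8\pi G\rho+\Lambda)\big]$. With an integration constant $k$ we therefore have
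\begin{equation}\label{int}
\mathcal F=3\theta^2\mathcal R,\qquad \mathcal R=\frac{8\pi G}{3}\rho+\frac\Lambda3-\frac k{a^2}.
\end{equation}
It follows that $2+C=3\sqrt{1-\theta^2\mathcal R/3}$. Since $\theta^2H^2=1-C^2=\mathcal F-4(1-C)$, we arrive at
\begin{equation}\label{fried}
\boxed{\;H^2=3\mathcal R-\frac{12}{\theta^2}\left(1-\sqrt{1-\frac{\theta^2\mathcal R}{3}}\right)\;}
\end{equation}
Its expansion is $H^2=\mathcal R-\theta^2\mathcal R^2/6+O(\theta^4)$. There is no first order term, in agreement with the erratum to \cite{dg}.

Because $0\le\mathcal F\le8$, we also have $\mathcal R\le8/(3\theta^2)$. On the other hand $\mathcal R\to+\infty$ as $a\to0$, for any $k$ and $\Lambda$. So $a$ is bounded away from zero and the density is bounded.

\medskip\noindent
{\bf The flat model}: For $k=\Lambda=0$, (\ref{int}) gives $\rho=\rho_c\mathcal F/8$ with $\rho_c=1/(\pi G\theta^2)$. Then (\ref{dyn}) becomes $(2+C)\theta\dot\phi=-\frac32\mathcal F$, that is,
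\[
dt=-\frac\theta3\Big(\frac1{1-C}-\frac1{5+C}\Big)d\phi,\qquad 0<\phi<2\pi .
\]
The substitution $\tau=\cot(\phi/2)$ turns this into $dt=\frac\theta3\big(1-\frac1{2+3\tau^2}\big)d\tau$. Up to a shift of time, the solution is
\begin{equation}\label{bounce}
\begin{gathered}
t=\frac\theta3\left(\tau-\frac1{\sqrt6}\arctan\Big(\sqrt{\tfrac32}\,\tau\Big)\right),\qquad -\infty<\tau<\infty,\\
\rho=\rho_c\,\frac{2+3\tau^2}{2(1+\tau^2)^2},\qquad H=\frac{2\tau}{\theta(1+\tau^2)} .
\end{gathered}
\end{equation}
For $|t|\gg\theta$ we recover the Einstein--de Sitter law $\rho\simeq1/(6\pi Gt^2)$.

\medskip\noindent
{\bf Result 3.} {\it Every homogeneous, axially symmetric, isotropically expanding solution of the NC fluid with $W=0$ exists for all time, has bounded density and $|H|\le1/\theta$, and obeys the Friedmann equation (\ref{fried}). For $k=\Lambda=0$ it is the smooth bounce (\ref{bounce}), with maximal density $\rho_c=1/(\pi G\theta^2)$.}

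\medskip
Three remarks delimit this result.

First, isotropy is an assumption, and it determines the tidal field:
\[
\theta^2(\kappa-\kappa_3)=-(1-C)(\theta\dot\phi+1-C).
\]
At fixed $H$ and $\dot H$ on the branch $C>0$, the difference $\kappa-\kappa_3$ is of order $\theta^2$. The potential thus agrees with the spherical one of \cite{dg} to the order used there. If instead one imposes $\kappa=\kappa_3$ exactly, with $\Lambda=0$, the bound on $H$ survives but the bounce does not. The scale factor along the axis is then strictly concave, and cannot remain positive for all time.

Second, the matter turns about the axis at the rate $\Omega+\theta\kappa$. Bounces supported by rotation are known in ordinary Newtonian cosmology \cite{hs}, where they depend on a freely chosen conserved vorticity. Here the conserved vorticity is zero, and $\rho_c$ depends only on $G$ and $\theta$.

Third, on this background (\ref{gc}) gives
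\begin{equation}
g(\xi)=\cos\phi\,(\xi_1^2+\xi_2^2)+\xi_3^2,\qquad \Delta=4c^2g .
\end{equation}
Self-gravity does not alter the symbol, since $\delta\Phi$ is two derivatives smoother than $\delta\rho$. So the acoustic form changes signature exactly when $|H|$ reaches $1/\theta$. In the flat model this happens at $\rho=5\rho_c/8$. For a fluid with $c>0$, the transverse sound speeds are imaginary above that density, and in particular at the bounce.

A sinusoidal Hubble rate with a bounce is familiar from loop quantum cosmology \cite{aps}, as is an accompanying signature change \cite{bp}. A similar bounce follows from deforming the bracket of the scale factor itself \cite{bat}. In the present model both effects come from a constant bracket between the coordinates of the fluid particles.

\section{Summary and future prospects}

We have shown that the density and velocity of an NC fluid form a closed Poisson algebra for every consistent particle bracket. The matrix $M$ in the density--velocity bracket governs the propagation of sound. Positivity of the associated acoustic form gives local existence and uniqueness. For constant $\theta$ this is a sharp limit of order $1/|\theta|$ on velocity gradients, and smooth flows can reach it.

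The matrix $W$ in the velocity--velocity bracket is the transported vorticity. Its vanishing bounds the Hubble rate and, for isotropic expansion, leads to the exact Friedmann equation (\ref{fried}) and to a bounce.

Several problems remain open.

\smallskip\noindent
{\it Beyond the threshold}: We have not decided whether the Cauchy problem is solvable, perhaps with a loss of derivatives, when $g$ is indefinite but $\Delta\ge0$. It is also natural to ask which higher derivative terms restore well-posedness when $\Delta<0$.

\smallskip\noindent
{\it Electron fluids}: Equation (\ref{g}) gives the acoustic form for any band energy, Berry curvature and magnetic field. Whether the threshold lies within the hydrodynamic regime of a real material is a quantitative question that we have not addressed.

\smallskip\noindent
{\it Cosmology}: Our solution is Newtonian, and we make no claim about its stability. A relativistic extension, in which the tidal field has its own dynamics, is needed before the bounce can be regarded as a statement about the early universe.

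\end{document}
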